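\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\on}{\overline{\nabla}_\infty}
\newcommand{\pf}[1][]{\noindent{\bf Proof#1}\hspace{0.5cm}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf Polar Sets and Exceptional Times of the Diffusions Associated With Two Parameter Poisson-Dirichlet Distribution and Dirichlet Process}
\vskip 0.5cm
\begin{minipage}{125mm}
{\small The two parameter infinitely-many-neutral-alleles diffusion is known to visit states with exactly $k$ alleles if and only if $\theta+k\alpha<1$. We solve the hitting problem for every Borel set and all parameters, in both the unlabeled and the labeled model. A set is hit if and only if it carries a probability measure with $\sum_n n^{-2}\chi_n<\infty$, where $\chi_n-1$ is the chi-square divergence of its sample of size $n$ from the stationary sample. The growth of $\chi_n$ also gives the Hausdorff dimension of the set of visiting times. For states with $k$ alleles the test reduces to a Riesz capacity. When $\alpha>0$, at all times the frequencies are either finite in number or obey a power law of index $1/\alpha$. When $\alpha=0$ there is a continuum of exceptional decay rates, and we compute its spectrum.}
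\end{minipage}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $0\le\alpha<1$ and $\theta>-\alpha$. Take independent variables $U_j$ with $Beta(1-\alpha,\theta+j\alpha)$ distributions and put $V_j=U_j\prod_{i<j}(1-U_i)$. Ranking the $V_j$ produces the Poisson-Dirichlet distribution $PD(\alpha,\theta)$ of \cite{K,PY} on
$$\nabla_\infty=\Big\{x:\ x_1\ge x_2\ge\cdots\ge0,\ \sum_ix_i=1\Big\}.$$
We write $\on$ for the compact space obtained by allowing $\sum_ix_i\le1$. If the masses $V_j$ are placed at independent types with a diffuse law $\nu_0$, the resulting random measure is the two parameter Dirichlet process, with law $\Pi_{\alpha,\theta,\nu_0}$.

The unlabeled infinitely-many-neutral-alleles model is the Feller diffusion on $\on$ generated by
$$A=\frac12\sum_{i,j}x_i(\delta_{ij}-x_j)\partial_i\partial_j-\frac12\sum_i(\theta x_i+\alpha)\partial_i$$
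on the algebra $\mathcal P$ generated by $1$ and the sums $\sum_ix_i^r$, $r\ge2$. (The formula is evaluated on $\nabla_\infty$ and extended by continuity.) It is due to Ethier and Kurtz \cite{EK} for $\alpha=0$ and to Petrov \cite{P} in general. Feng and Sun \cite{FS} identified its Dirichlet form $\cA$ on $L^2(PD(\alpha,\theta))$ and proved that it is regular and ergodic. They defined the labeled model through the analogous gradient form on $L^2(\Pi_{\alpha,\theta,\nu_0})$.

At a fixed positive time the population has infinitely many alleles, but this may fail at exceptional times. Let $D_k=\{x\in\nabla_\infty:x_k>0=x_{k+1}\}$. Extending the result of Schmuland \cite{S} for $\alpha=0$, Theorem 2.4 of \cite{FS} shows that $D_k$ is not hit if $\theta+k\alpha\ge1$, and that otherwise its subsets of positive Lebesgue measure are hit with positive probability. Forman, Rizzolo, Shi and Winkel \cite{FRSW} recovered this threshold from squared Bessel processes and proved that the $\alpha$-diversity evolves continuously. They work with a measure-valued process whose ranked masses are Petrov's diffusion \cite{FPRW}. Ethier \cite{E} showed that $\on\setminus\nabla_\infty$ is not hit from any starting point. Exceptional sets for other Fleming-Viot processes are studied in \cite{ORS,BDMZ}. These results concern particular sets.

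In this article we give a necessary and sufficient condition for an arbitrary Borel set to be hit, expressed through the sampling formula alone, together with the dimension of the set of visiting times. Section 2 treats the unlabeled model (Theorem \ref{main}). We then evaluate the condition in three situations. A Borel subset of $D_k$ is hit exactly when it has positive Riesz capacity of order $k-3+2(\theta+k\alpha)$, which contains both parts of \cite[Theorem 2.4]{FS}. For $\alpha>0$, the process visits nothing between finitely many alleles and the stationary power law. For $\alpha=0$ it does, and we find all the exponential decay rates that occur; at the critical value $\theta=1$ the fastest decay is triple exponential. Section 3 proves the same criterion for the labeled model (Theorem \ref{lab}). There we have no transition density at our disposal, and we use instead an integration by parts formula along the sample and a Hardy inequality.

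We write $a\asymp b$ if $a/C\le b\le Ca$, where $C$ is a constant that may change from line to line. Hausdorff dimension is denoted by $\dim$. For a Borel set $F$ in a Euclidean space, $C_q(F)>0$ means that $F$ carries a probability measure of finite energy for the Riesz kernel of order $q$. This kernel is $|x-y|^{-q}$ if $q>0$, $1+\log^+(1/|x-y|)$ if $q=0$, and $1$ if $q<0$. By Frostman's theorem, $\dim F=\sup\{q:C_q(F)>0\}$ for nonempty $F$.

\section{Unlabeled Model}

Let $(X,\PP_x)$ be the unlabeled model and $m=PD(\alpha,\theta)$. For a Borel set $B$ put $\cT(B)=\{t>0:X_t\in B\}$. We say that $B$ is {\it hit} if $\cT(B)$ is a.s. nonempty, and {\it polar} if it is a.s. empty.

Given $x\in\on$, sample individuals independently. Each has allele $i$ with probability $x_i$, and an allele of its own with probability $1-\sum_ix_i$. Let $\pi_n$ be the resulting partition of $\{1,\dots,n\}$, $K_n$ its number of blocks, and $M^x$ the law of $(\pi_n)_{n\ge1}$. The function $x\mapsto M^x(\pi):=M^x(\pi_n=\pi)$ belongs to $\mathcal P$. For a probability measure $Q$ let $M^Q=\int M^xQ(dx)$, and let $M=M^m$. If $\pi$ has block sizes $n_1,\dots,n_j$, the Ewens-Pitman formula \cite{CSP} reads
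\begin{equation}\label{EP}
M(\pi)=\frac{\Gamma(\theta+1)}{\Gamma(\theta+n)}\prod_{i=1}^{j-1}(\theta+i\alpha)\prod_{i=1}^j\frac{\Gamma(n_i-\alpha)}{\Gamma(1-\alpha)} .
\end{equation}
Summing over the partitions of $\{1,\dots,n\}$, define
$$p_n(x,y)=\sum_\pi\frac{M^x(\pi)M^y(\pi)}{M(\pi)},\qquad \chi_n(Q)=\sum_\pi\frac{M^Q(\pi)^2}{M(\pi)}=\iint p_n\,dQ\,dQ .$$
Being the second moment of a likelihood ratio martingale, $\chi_n(Q)$ is nondecreasing in $n$. For $0\le d<1$ set
\begin{equation}\label{def}
\begin{gathered}
I_d(Q)=\sum_{n\ge1}n^{d-2}\chi_n(Q),\qquad \gamma_d(B)=\sup_{Q(B)=1}\frac1{I_d(Q)},\\
\kappa(B)=\inf_{Q(B)=1}\limsup_{n\to\infty}\frac{\log\chi_n(Q)}{\log n}.
\end{gathered}
\end{equation}

\begin{thm}\label{main}
Let $B\subset\on$ be a nonempty Borel set. The almost sure statements below hold for every starting point.

\noindent(i) $B$ is hit if $\gamma_0(B)>0$ and is polar otherwise. Moreover $\E_m[e^{-\inf\cT(B)}]\asymp\gamma_0(B)$, with constants depending only on $\alpha$ and $\theta$.

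\noindent(ii) Let $0<d<1$. Then $C_d(\cT(B))>0$ a.s. if $\gamma_d(B)>0$, and $C_d(\cT(B))=0$ a.s. otherwise.

\noindent(iii) If $B$ is hit, then $\dim\cT(B)=1-\kappa(B)$ a.s.
\end{thm}

We first isolate the part of the proof that is common to both models. Let $F$ be a compact metric space and $m$ a probability measure of full support. Let $\cE$ be a regular Dirichlet form on $L^2(F;m)$ whose functions of zero energy are exactly the constants. Write $\cE_\lambda=\cE+\lambda(\cdot,\cdot)$, $G_\lambda$ for the resolvent, $\mathcal C=D(\cE)\cap C(F)$, and
$$\|Q\|_\lambda^2=\sup\{Q(u)^2:\ u\in\mathcal C,\ \cE_\lambda(u,u)\le1\}.$$

\begin{pro}\label{abs}
Suppose that to each probability measure $Q$ on $F$ is attached a nondecreasing sequence $\chi_n(Q)\in[1,\infty]$ such that, uniformly in $Q$ and $\lambda\ge1$,
\begin{equation}\label{energy}
\|Q\|_\lambda^2\asymp\sum_{n\ge1}\frac{\chi_n(Q)}{(\lambda+n)^2}.
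\end{equation}
Then (i)--(iii) of Theorem \ref{main} hold under $\PP_m$ for the Hunt process $X$ of $\cE$, the constants in (i) depending only on those in (\ref{energy}).
\end{pro}

\pf By the theory of equilibrium potentials \cite[Sections 2.1, 2.2, 4.2]{FOT}, every Borel set satisfies
\begin{equation}\label{cap}
\E_m[e^{-\inf\cT(B)}]={\rm Cap}(B)=\sup_{Q(B)=1}\|Q\|_1^{-2}.
\end{equation}
The stationary process is ergodic. Each of the events $\{\cT(B)\ne\emptyset\}$ and $\{C_d(\cT(B))>0\}$ contains its preimages under time shifts, so it has probability $0$ or $1$. This gives (i).

For (ii) we use Hawkes' method. Let $\sigma$ be an independent stable subordinator of index $\beta=1-d$. Its range meets a Borel set $T\subset(0,\infty)$ with positive probability if and only if $C_d(T)>0$ \cite{H}. By Fubini's theorem, the event $\{C_d(\cT(B))>0\}$ is measurable for the completed law, and it has positive probability if and only if $X\circ\sigma$ visits $B$ with positive probability.

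The Dirichlet form $\cE^\beta$ of $X\circ\sigma$ has generator $-(-\mathcal L)^\beta$, where $\mathcal L$ is the generator of $\cE$. By the spectral theorem $\mathcal C$ is dense in $D(\cE^\beta)$. So $\cE^\beta$ is regular and (\ref{cap}) applies to it. The energy of $Q$ for $\cE^\beta$ can be computed with test functions from $\mathcal C$. Indeed, given $u\in D(\cE^\beta)\cap C(F)$, choose $u_j,v\in\mathcal C$ with $u_j\to u$ in $D(\cE^\beta)$ and $\|u-v\|_\infty\le\varepsilon$. The functions $(u_j\vee(v-\varepsilon))\wedge(v+\varepsilon)$ lie in $\mathcal C$, are uniformly within $2\varepsilon$ of $u$, and converge to $u$ in $D(\cE^\beta)$ \cite[Theorem 1.4.2]{FOT}.

If $\|Q\|_1=\infty$, then this energy and $I_d(Q)$ are both infinite. Otherwise $Q=\cE_1(v,\cdot)$ on $\mathcal C$ for some $v\in D(\cE)$. Let $s(dz)$ be $(1+z)^2$ times the spectral measure of $v$ for $-\mathcal L$. Then $\|Q\|_\lambda^2=\int(\lambda+z)^{-1}s(dz)$, and the energy of $Q$ for $\cE^\beta$ is
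$$\int\frac{s(dz)}{1+z^\beta}\asymp\int_1^\infty\lambda^{-\beta}\|Q\|_\lambda^2\,d\lambda\asymp\sum_nn^{-1-\beta}\chi_n(Q)=I_d(Q).$$
This proves (ii).

By monotonicity, $I_d(Q)<\infty$ implies $\chi_n(Q)=O(n^{1-d})$. Conversely, $\kappa(B)<1-d$ implies $\gamma_d(B)>0$. Hence (iii) follows from (ii) and Frostman's theorem.\eop

Both proofs of (\ref{energy}) use the following weights. Let $\lambda_1=0$ and $\lambda_n=n(n-1+\theta)/2$ for $n\ge2$. For $\lambda\ge1$ put
$$e_n=\prod_{l>n}\frac{\lambda_l}{\lambda+\lambda_l},\qquad g_n=\frac{e_n}{\lambda+\lambda_n}.$$
Then $e_0=0$, $e_n\uparrow1$, $\lambda_ng_n=e_{n-1}$ and $\lambda g_n=e_n-e_{n-1}$. For $n\ge2$ the number $1/e_{n-1}$ lies between $1+\lambda h_n$ and $\exp(\lambda h_n)$, where $h_n=\sum_{l\ge n}\lambda_l^{-1}\asymp1/n$. Therefore, uniformly in $n\ge1$ and $\lambda\ge1$,
\begin{equation}\label{w1}
\sum_{l\ge n}g_l=\frac{1-e_{n-1}}\lambda\asymp\frac1{\lambda+n},\qquad n^3g_n^2\le\frac C{\lambda+n}.
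\end{equation}
If $0=a_0\le a_1\le\cdots$, summation by parts gives
\begin{equation}\label{w2}
\sum_ng_na_n\asymp\sum_n\frac{a_n-a_{n-1}}{\lambda+n}\asymp\sum_n\frac{a_n}{(\lambda+n)^2}.
\end{equation}

\pf[ of Theorem \ref{main}] Let $Z$ be the death process that enters from infinity and jumps from $n$ to $n-1$ at rate $\lambda_n$. The transition density of $X$ with respect to $m$, found in \cite{FSWX}, can be written as $\sum_{n\ge1}\PP(Z_t=n)p_n(x,y)$; see \cite{Z} and \cite[Section 5]{GRSZ}. Since $\int_0^\infty e^{-\lambda t}\PP(Z_t=n)dt=g_n$, the resolvent $G_\lambda$ has kernel $\sum_ng_np_n$. We claim that
\begin{equation}\label{exact}
\|Q\|_\lambda^2=\sum_ng_n\chi_n(Q).
\end{equation}

Each $p_n$ is positive semidefinite. If $u=G_\lambda w$ with $w$ continuous, the Cauchy-Schwarz inequality gives
$$Q(u)^2\le(w,G_\lambda w)\sum_ng_n\chi_n(Q)=\cA_\lambda(u,u)\sum_ng_n\chi_n(Q).$$
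This extends to all $u\in\mathcal C$, because $jG_ju\to u$ uniformly and in $D(\cA)$.

Conversely, let $v=\sum_{n\le N}g_n\int p_n(\cdot,y)Q(dy)\in\mathcal P$ and $w=(\lambda-A)v$. Then $Q(v)=\sum_{n\le N}g_n\chi_n(Q)$ and, again by Cauchy-Schwarz,
$$\cA_\lambda(v,v)^2=(v,w)^2\le Q(v)(w,G_\lambda w)=Q(v)\cA_\lambda(v,v).$$
Thus $\|Q\|^2_\lambda\ge Q(v)$, and (\ref{exact}) follows.

By (\ref{w2}) and Proposition \ref{abs}, the theorem holds under $\PP_m$. Under $\PP_x$ the law of $X_t$ is absolutely continuous for $t>0$. So the almost sure statements hold for $\cT(B)\cap(t,\infty)$, and we let $t\downarrow0$.\eop

Our first application concerns finitely many alleles. We regard $D_k$ as a subset of $\mathbb R^k$ and put $d_k=1-\theta-k\alpha$.

\begin{thm}\label{face}
A Borel set $B\subset D_k$ is hit if and only if $C_{k-1-2d_k}(B)>0$. In that case
$$\dim\cT(B)=d_k-\frac{k-1-\dim B}2\quad a.s.$$
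\end{thm}

\pf It suffices to show that $\gamma_d(B)>0$ if and only if $C_q(B)>0$, where $0\le d<1$ and $q=k-1-2(d_k-d)$. Finiteness of either energy is preserved when a measure is conditioned on a set of positive mass. We may therefore work on $D_k^\varepsilon=D_k\cap\{x_k\ge\varepsilon\}$, with constants depending on $k$ and $\varepsilon$.

A map $c:\{1,\dots,n\}\to\{1,\dots,k\}$ induces a partition $\pi(c)$. With $n_i=|c^{-1}(i)|$, formula (\ref{EP}) gives
$$\frac1{M(\pi(c))}\asymp n^{\theta-1}\binom n{n_1,\dots,n_k}\prod_{i=1}^k(n_i+1)^{1+\alpha}.$$
Two maps induce the same partition exactly when they differ by a permutation $\tau$ of $\{1,\dots,k\}$. For $x,y\in D_k^\varepsilon$ let $\rho_\tau=\sum_i\sqrt{x_iy_{\tau(i)}}$. Let $b_\tau$ be the multinomial distribution with $n$ trials and cell probabilities $\sqrt{x_iy_{\tau(i)}}/\rho_\tau\ge\varepsilon$. Then
\begin{equation}\label{ker}
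p_n(x,y)\asymp n^{\theta-1}\sum_\tau\rho_\tau^{2n}\sum_{n_1+\cdots+n_k=n}b_\tau(n_1,\dots,n_k)^2\prod_i(n_i+1)^{1+\alpha}.
\end{equation}
The inner sum is of order $n^{k(1+\alpha)-(k-1)/2}$. The upper bound holds because $\max b_\tau\le Cn^{-(k-1)/2}$. For the lower bound, Chebyshev's inequality puts half of the mass of $b_\tau$ on $O(n^{(k-1)/2})$ points with all $n_i+1\asymp n$, and we apply Cauchy-Schwarz.

Since $x$ and $y$ are ranked, the largest $\rho_\tau$ is $\rho=\sum_i\sqrt{x_iy_i}$. Consequently
$$\sum_nn^{d-2}p_n(x,y)\asymp\sum_nn^{q/2-1}\rho^{2n}.$$
As $-\log\rho\asymp1-\rho\asymp|x-y|^2$, this is comparable to the Riesz kernel of order $q$.\eop

\begin{rem}
A subset of $D_k$ of positive $(k-1)$-dimensional measure has positive capacity of order $q$ exactly when $q<k-1$. This recovers \cite[Theorem 2.4]{FS}. When $d_k>0$, every nonempty Borel subset of dimension greater than $k-1-2d_k$ is hit as well. Single points of $D_2$ are hit if and only if $\theta+2\alpha<1/2$, and points of $D_k$, $k\ge3$, are polar.

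The proof also supplies the coalescent explanation asked for in \cite[Remark 2.5]{FS}. A stationary sample of size $n$ has $k$ alleles with probability of order $n^{-\theta-k\alpha}$, while the coalescent spends a time of order $n^{-2}$ with $n$ lineages. The threshold is that for the convergence of $\sum_n n^{-2}n^{\theta+k\alpha}$.
\end{rem}

We turn to states with infinitely many alleles. By Theorem \ref{main}, a Borel property holds at all positive times if it holds $Q$-a.e. whenever $I_0(Q)<\infty$. For an event $\Omega$ determined by $\pi_n$, Cauchy-Schwarz and the monotonicity of $\chi_n$ give
\begin{equation}\label{tr}
M^Q(\Omega)^2\le\chi_n(Q)M(\Omega)\le nI_0(Q)M(\Omega).
\end{equation}
To return from the sample to $x$ we use the mean of $K_n$ under $M^x$,
$$\bar K_n(x)=n\Big(1-\sum_ix_i\Big)+\sum_i\big(1-(1-x_i)^n\big).$$
By the Efron-Stein inequality, the variance of $K_n$ is at most the mean number of singletons, hence at most $\bar K_n(x)$. So if $b_n\to\infty$ and $K_n/b_n$ is tight along a sequence of integers $n$, then along that sequence
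\begin{equation}\label{var}
(K_n-\bar K_n(x))/b_n\to0\quad\mbox{in $M^x$-probability.}
\end{equation}

\begin{thm}\label{gap}
Let $\alpha>0$. Almost surely, for every $t>0$ the state $x=X_t$ satisfies one of the following: either $x\in D_k$ for some $k<(1-\theta)/\alpha$, or $x\in\nabla_\infty$ and $jx_j^\alpha$ converges to a finite and strictly positive limit.
\end{thm}

The existence of the limit is known from \cite{FRSW,FPRW}. The point here is that it vanishes only when the number of alleles is finite.\medskip

\pf By Theorem \ref{face} it is enough to consider $Q$ with $I_0(Q)<\infty$ and $Q(\bigcup_kD_k)=0$. Then $K_n\to\infty$, $M^Q$-a.s. Under $M$, given $\pi_n$, the variable $J_n=K_n+\theta/\alpha$ increases by one at the next step with probability $\alpha J_n/(n+\theta)$. For an integer $r$ let $f_r(y)=\Gamma(y+r)/\Gamma(y)$. On $\{J_n>-r\}$ we obtain the familiar martingale identity (cf. \cite[Chapter 3]{CSP})
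\begin{equation}\label{mart}
\E_M[f_r(J_l)\mid\pi_n]=f_r(J_n)\prod_{i=n}^{l-1}\Big(1+\frac{r\alpha}{i+\theta}\Big),\qquad l\ge n.
\end{equation}

First fix an integer $p\ge10/\alpha$ and take $r=-p$. Since $f_{-p}(y)\ge y^{-p}$ for $y>p$, for each fixed $n_0$ we get $M(J_{n_0}>p,\ J_n<n^{\alpha/2})\le Cn^{-5}$. By (\ref{tr}) and the Borel-Cantelli lemma,
\begin{equation}\label{many}
J_n\ge n^{\alpha/2}\quad\mbox{for all large }n,\quad M^Q\mbox{-a.s.}
\end{equation}

Next take $r=\pm\lfloor n^{\alpha/4}\rfloor$ with $n$ large. Uniformly in $n$, in $l\ge n$ and in $y\ge n^{\alpha/2}$, we have $f_r(y)\asymp y^r$, and the product in (\ref{mart}) is comparable to $(l/n)^{r\alpha}$. So $W_n=J_n/n^\alpha$ satisfies $\E_M[(W_l/W_n)^r\mid\pi_n]\le C$ on $\{J_n\ge n^{\alpha/2}\}$. By Markov's inequality,
$$M\Big(J_n\ge n^{\alpha/2},\ \max_{n\le l\le2n}|\log(W_l/W_n)|>n^{-\alpha/8}\Big)\le Cn\exp(-n^{\alpha/8}).$$
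By (\ref{tr}) and (\ref{many}), $M^Q$-a.s. the maximum is at most $n^{-\alpha/8}$ for all large $n$. Hence $W_n$ converges to a limit in $(0,\infty)$.

Now (\ref{var}) shows that, for $Q$-a.e. $x$, $\bar K_n(x)/n^\alpha$ tends to some $c\in(0,\infty)$. In particular $\sum_ix_i=1$ and
$$\bar K_n(x)=n\int_0^\infty e^{-nu}\,\#\{i:x_i>1-e^{-u}\}\,du.$$
Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give $\#\{i:x_i>h\}\sim ch^{-\alpha}/\Gamma(1-\alpha)$ as $h\downarrow0$. Equivalently, $jx_j^\alpha\to c/\Gamma(1-\alpha)$.\eop

For $\alpha=0$ the picture is different. The next proposition provides measures of finite energy in this case.

\begin{pro}\label{tilt}
Let $\alpha=0$, and let ${\bf P}$ be the law of a Poisson process $s_1<s_2<\cdots$ of rate $\theta$ on $(0,\infty)$. Let ${\bf Q}$ be another law of increasing sequences tending to infinity. Suppose that the configuration in $[0,u]$ has density $L_u$ under ${\bf Q}$ with respect to ${\bf P}$, and put $\psi(u)=\E_{\bf P}L_u^2$. Let $Q$ be the law under ${\bf Q}$ of the ranked values of $V_j=e^{-s_{j-1}}-e^{-s_j}$, where $s_0=0$. Then
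$$I_d(Q)\le1+C\int_0^\infty e^{-(1-d)u}\psi(u)\,du,\qquad0\le d<1.$$
\end{pro}

\pf Under ${\bf P}$ the ranked $V_j$ have law $PD(0,\theta)$. Under either law, $\pi_n$ is obtained by sorting $n$ independent standard exponential variables into the intervals $(s_{j-1},s_j]$. Let $n\ge2$, and let $\eta<\eta'$ be the two largest of these variables.

Reveal the index of the largest variable, the values of the others, and the points $s_j\le\eta$. The likelihood ratio of these data is $L_\eta$. To determine $\pi_n$ it only remains to learn whether $(\eta,\eta')$ contains some $s_j$. Under ${\bf P}$ this has conditional probability $\theta/(1+\theta)$, so the likelihood ratio of the enlarged data is at most $CL_\eta$. By Jensen's inequality,
$$\chi_n(Q)\le C\,\E\psi(\eta)=C\int_0^\infty\psi(u)\,n(n-1)e^{-2u}(1-e^{-u})^{n-2}du.$$
The result follows since $\sum_{n\ge2}n^d(1-e^{-u})^{n-2}\le Ce^{(1+d)u}$.\eop

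For $a\ge0$ let $H(a)=\theta-a+a\log(a/\theta)$. Put $a_j(x)=j/\log(1/x_j)$, with the value $0$ if $x_j=0$. Let $F_a$ be the set of $x\in\nabla_\infty$ with all $x_j>0$ and $a_j(x)\to a$.

\begin{thm}\label{spec}
Let $\alpha=0$.

\noindent(i) Almost surely, for every $t>0$ the sequence $a_j(X_t)$, $j\ge2$, is bounded and all its limit points lie in the interval $\{H\le1\}$.

\noindent(ii) $F_a$ is hit if and only if $H(a)\le1$, and then $\dim\cT(F_a)=1-H(a)$ a.s.

\noindent(iii) Let $\theta=1$. Almost surely, for every $t>0$ the state $x=X_t$ satisfies
$$\limsup_{j\to\infty}2^{-j}\log\log(1/x_j)<\infty .$$
For each $c\in[0,\infty)$, the set $\{x:2^{-j}\log\log(1/x_j)\to c\}$ is hit.
\end{thm}

\pf (i) Let $N(h)=\#\{i:x_i\ge h\}$. For $x\in\nabla_\infty$,
\begin{equation}\label{occ}
(1-e^{-nh})N(h)\le\bar K_n(x)\le N(h)+n\sum_{x_i<h}x_i.
\end{equation}
Suppose that $\bar K_n(x)=O(\log n)$, which forces $x\in\nabla_\infty$, or that $x\in F_a$. In both cases $N(h)=O(\log(1/h))$, so the last sum is $O(h\log(1/h))$. Take $h=(\log n)/n$ on the left of (\ref{occ}) and $h=1/(n\log n)$ on the right. We find that $\bar K_n(x)/\log n$ has the same lower and upper limits as $N(h)/\log(1/h)$, and hence as $a_j(x)$.

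Under $M$, $K_n$ is a sum of independent Bernoulli variables with means $\theta/(\theta+i-1)$. Thus $\E_Mz^{K_n}\le C_zn^{\theta(z-1)}$ for $z>0$, and the choice $z=b/\theta$ gives
\begin{equation}\label{ch}
\begin{aligned}
M(K_n\ge b\log n)&\le Cn^{-H(b)},&&b\ge\theta,\\
M(K_n\le b\log n)&\le Cn^{-H(b)},&&0<b\le\theta.
\end{aligned}
\end{equation}
Let $I_0(Q)<\infty$ and $H(b)>1$. By (\ref{tr}), the corresponding $M^Q$-probabilities are summable along $n=2^j$. By (\ref{var}) and the monotonicity of $\bar K_n$, for $Q$-a.e. $x$ the sequence $\bar K_n(x)/\log n$ is bounded with limit points in $\{H\le1\}$. This proves (i).

(ii) If $Q(F_a)=1$, then $K_n/\log n\to a$ in $M^Q$-probability. The first inequality in (\ref{tr}) and (\ref{ch}) yield $\chi_n(Q)\ge n^{H(a)-o(1)}$. So $\kappa(F_a)\ge H(a)$, and $F_a$ is polar when $H(a)>1$.

Assume $H(a)\le1$. Let $t_j=j(j+1)/2$, $b_j=a+(\theta-a)j^{-1/2}$ and $l_j=\lceil jb_j\rceil$. Under ${\bf Q}$, place $l_j$ independent uniform points in $(t_{j-1},t_j]$ for every $j$. Then $i/s_i\to a$ and $s_{i-1}\sim s_i$. With probability $1-O(j^{-2})$, the points of the $j$-th interval are at distance at least $j^{-3}$ from each other and from its endpoints. Hence $\log(1/V_i)\sim s_i$ a.s., so that $N(h)/\log(1/h)\to a$ and $Q(F_a)=1$.

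By Stirling's formula, the ${\bf P}$-probability of $l_j$ points in the $j$-th interval is $\exp\{-jH(b_j)+O(\log(j+1))\}$. By convexity, $H(b_j)\le(1-j^{-1/2})H(a)$. For $u\le t_j$, $\psi(u)$ is at most the reciprocal of the product of the first $j$ of these probabilities. Therefore, for some $c_0>0$ and all large $u$,
$$\log\psi(u)\le H(a)(u-c_0u^{3/4})+C\sqrt u\log u .$$
Proposition \ref{tilt} gives $I_d(Q)<\infty$ for $d=1-H(a)$ if $a\ne\theta$, and for every $d<1$ if $a=\theta$. So $F_a$ is hit and $\kappa(F_a)=H(a)$.

(iii) Let $T_j=\exp(c2^{j+1}+2j)$ for $j\ge1$, and $T_0=0$. Under ${\bf Q}$ let the $s_j$ be independent and uniform on $[T_j,2T_j]$. The $V_j$ are then decreasing, and $\log\log(1/V_j)=c2^j+O(j)$. For $2T_k\le u<2T_{k+1}$ we have $\psi(u)\le\sup L_u\le e^u/(T_1\cdots T_k)$. Thus
$$\int_0^\infty e^{-u}\psi(u)du\le\sum_{k\ge0}\frac{2T_{k+1}}{T_1\cdots T_k}=2\sum_{k\ge0}e^{4c+(2-k)(k+1)}<\infty,$$
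which proves the second assertion.

For the first, let $I_0(Q)<\infty$ and $\tau_k=\inf\{n:K_n=k\}$. Given $c\ge2$, put $R_k=\exp(c2^k-k)$, $N_k=e^{R_k-1}$ and
$$\Omega_k=\{\tau_j\le N_j\mbox{ for }j\le k,\ \tau_{k+1}>N_{k+1}\}.$$
Under $M$, the probability that new alleles appear up to time $n$ exactly at the times $1<i_2<\cdots<i_k$ is $n^{-1}\prod_{j\ge2}(i_j-1)^{-1}$. So for $N_k<n\le N_{k+1}$, $\Omega_k$ is contained in an event determined by $\pi_n$ whose $M$-probability is at most $R_1\cdots R_k/n$. By (\ref{tr}),
$$n^{-1}M^Q(\Omega_k)^2\le n^{-2}\chi_n(Q)R_1\cdots R_k .$$
The sum of $1/n$ over this range is at least $R_{k+1}/2$. Hence
$$M^Q(\Omega_k)^2\le2I_0(Q)e^{-2c+(k+1)(1-k/2)},$$
and $\sum_kM^Q(\Omega_k)\to0$ as $c\to\infty$.

For $Q$-a.e. $x$ there is therefore a $c$ with $M^x(\tau_k\le N_k\mbox{ for all }k)\ge1/2$. By the proof of (i) we may also assume $x\in\nabla_\infty$ and $\sum_i\sqrt{x_i}<\infty$. If $\tau_k\le N_k$, one of the first $N_k$ individuals has an allele of rank at least $k$. So
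$$\frac12\le N_k\sum_{i\ge k}x_i\le N_k\sqrt{x_k}\sum_i\sqrt{x_i},$$
and $\limsup_k2^{-k}\log\log(1/x_k)\le c$.\eop

\begin{rem}
Schmuland's condition $\theta<1$ is the condition $H(0)<1$. A spectrum of the same form as in (ii) is known for covering numbers in Dvoretzky's random covering \cite{BF}.
\end{rem}

\section{Labeled Model}

Let $S$ be a compact metric space and $\nu_0$ a diffuse probability measure with support $S$. Put $E=\mathcal M_1(S)$ and $\Pi=\Pi_{\alpha,\theta,\nu_0}$. Let $\mathcal F$ be the algebra generated by the functions $\langle\phi,\mu\rangle$, $\phi\in C(S)$. The form introduced in \cite[Section 3]{FS} is
$$\cE(u,v)=\frac12\int_E\int_S\nabla u(\mu)(y)\nabla v(\mu)(y)\,\mu(dy)\,\Pi(d\mu),\qquad u,v\in\mathcal F,$$
where $\nabla u(\mu)(y)$ is the derivative of $u((1-\varepsilon)\mu+\varepsilon\delta_y)$ at $\varepsilon=0$. Note that $\nabla u(\mu)$ has $\mu$-integral zero. Variants of this form are studied in \cite{FS19,FS26}. We need its closability as a preliminary, and include a proof in Proposition \ref{ibp}.

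Let $\mu$ have law $\Pi$ and, given $\mu$, let $Y_1,Y_2,\dots$ be independent with law $\mu$. Put $\cG_n=\sigma(Y_1,\dots,Y_n)$, and write $u_n=\E[u(\mu)\mid\cG_n]$ for $u\in L^2(\Pi)$. Then $u_n\to u(\mu)$ in $L^2$. Suppose that $Y_1,\dots,Y_n$ take the distinct values $y_1,\dots,y_k$ with multiplicities $n_1,\dots,n_k$. By \cite[Corollary 20]{Pi}, given $\cG_n$,
\begin{equation}\label{post}
\mu=\sum_{i=1}^kP_i\delta_{y_i}+P_0\mu',
\end{equation}
where $(P_1,\dots,P_k,P_0)$ is Dirichlet with parameters $(n_1-\alpha,\dots,n_k-\alpha,\theta+k\alpha)$, and $\mu'$ is independent with law $\Pi_{\alpha,\theta+k\alpha,\nu_0}$.

Let $O_n$ be the event that $Y_n$ differs from $Y_1,\dots,Y_{n-1}$. If $\mu=w\delta_y+(1-w)\zeta$ with $w=\mu(\{y\})\in(0,1)$, define for $u\in\mathcal F$
$$h_u(\mu,y)=\frac1w\Big\{u(\mu)-\int_Su(w\delta_z+(1-w)\zeta)\nu_0(dz)\Big\},$$
and put $b_n(u)=1_{O_n}\E[h_u(\mu,Y_n)\mid\cG_n]$.

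\begin{pro}\label{ibp}
The form $(\cE,\mathcal F)$ is closable. Its closure is a regular local Dirichlet form whose functions of zero energy are the constants. The maps $b_n$ extend continuously to $D(\cE)$. For $u\in D(\cE)$ and $n\ge2$ we have $\E[b_n(u)\mid\cG_{n-1}]=0$ and
\begin{gather}
\E[\nabla u(\mu)(Y_n)\mid\cG_n]=(n-1+\theta)(u_n-u_{n-1})+\alpha b_n(u),\label{id}\\
\sum_{n\ge2}n^{-1}\E b_n(u)^2\le C\cE(u,u).\label{sq}
\end{gather}
\end{pro}

\pf Let $W$ be $Beta(a,b)$ and $g\in C^1[0,1]$. If $a>1$ or $g(0)=0$, integration by parts gives
\begin{equation}\label{beta}
\E[(1-W)g'(W)]=(a+b-1)\E g(W)+(1-a)\E[g(W)/W].
\end{equation}
Write $\mu=W\delta_{Y_n}+(1-W)\zeta$ with $W=\mu(\{Y_n\})$, and let $j$ be the multiplicity of $Y_n$ among $Y_1,\dots,Y_n$. By (\ref{post}), given $\cG_n$, $W$ and $\zeta$ are independent, and $W$ is $Beta(a,b)$ with $a=j-\alpha$ and $a+b=n+\theta$. Also $\nabla u(\mu)(Y_n)=(1-W)\partial_Wu$. Until the last paragraph of the proof, $u\in\mathcal F$.

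{\it Proof of (\ref{id}).} Let $g_y(w)$ be the mean of $u(w\delta_y+(1-w)\zeta)$ under the conditional law of $\zeta$. If $j\ge2$, replacing $a$ by $a-1$ turns the law of $\mu$ given $\cG_n$ into its law given $\cG_{n-1}$. So $(a-1)\E[g_{Y_n}(W)/W\mid\cG_n]=(a+b-1)u_{n-1}$, and (\ref{beta}) is (\ref{id}).

On $O_n$ the law of $\zeta$ does not depend on $Y_n$. Apply (\ref{beta}) to $g_{Y_n}-\int g_z\nu_0(dz)$, which vanishes at $0$. It shows that the difference of the two sides of (\ref{id}) is $1_{O_n}$ times a $\cG_{n-1}$-measurable variable. Given $\cG_{n-1}$ and $O_n$, the law of $Y_n$ is $\nu_0$, so $\E[b_n(u)\mid\cG_{n-1}]=0$. The other two terms of (\ref{id}) also have conditional mean zero. As $\PP(O_n\mid\cG_{n-1})>0$, the difference vanishes.

{\it Proof of (\ref{sq}).} Take first $n=1$. Then $W,\zeta,Y_1$ are independent, $a=1-\alpha$ and $b=\theta+\alpha$. The function $\omega(w)=w^{-1-\alpha}(1-w)^b$ satisfies
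$$-\omega'(w)\ge\min(1+\alpha,b)\,w^{-2-\alpha}(1-w)^{b-1}.$$
If $g(0)=0$, then $\int_0^1g^2(-\omega')=2\int_0^1gg'\omega$. Cauchy-Schwarz now yields the Hardy inequality $\E[(g(W)/W)^2]\le C\E[((1-W)g'(W))^2]$. Apply it to $u(w\delta_y+(1-w)\zeta)$ minus its $\nu_0$-average in $y$. Since centering does not increase the $L^2(\nu_0)$-norm, we obtain
\begin{equation}\label{hardy}
\E h_u(\mu,Y_1)^2\le C\cE(u,u).
\end{equation}

Let $\varepsilon=(1-\alpha)/2$. On $O_n$ we have $\E[(nW)^{-\varepsilon}\mid\cG_n]\le C$, uniformly in $n$. With $W_1=\mu(\{Y_1\})$, the conditional Cauchy-Schwarz inequality gives
$$\E b_n(u)^2\le C\E[1_{O_n}(nW)^\varepsilon h_u(\mu,Y_n)^2]=C\E[(1-W_1)^{n-1}(nW_1)^\varepsilon h_u(\mu,Y_1)^2].$$
The sum $\sum_nn^{\varepsilon-1}w^\varepsilon(1-w)^{n-1}$ is bounded on $(0,1)$, so (\ref{sq}) follows from (\ref{hardy}).

{\it The closure.} Let $v\in\mathcal F$ and $\phi\in C(S)$. Applying (\ref{beta}) with $n=1$ to $g(w)=w\,(uv)(w\delta_{Y_1}+(1-w)\zeta)$, we get
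$$\big|\E[W_1v(\mu)\phi(Y_1)\nabla u(\mu)(Y_1)]\big|\le C_{v,\phi}\|u\|_{L^2(\Pi)}.$$
The products $v\phi$ span a dense subspace of $C(E\times S)$, and $W_1>0$. So if $u^{(j)}\to0$ in $L^2(\Pi)$ and $\nabla u^{(j)}(\mu)(Y_1)$ converges in $L^2$, the limit is zero. This is closability. The Markov and local properties follow from the chain rule, and regularity from the Stone-Weierstrass theorem. The statements about $b_n$ extend to $D(\cE)$ by continuity. If $\cE(u,u)=0$, then (\ref{id}) and (\ref{sq}) give $u(\mu)=u_1=f(Y_1)$ for some $f$. By exchangeability $f(Y_1)=f(Y_2)$ a.s. The law of $(Y_1,Y_2)$ dominates a positive multiple of $\nu_0^2$, so $f$ is constant.\eop

From now on $X$ is the diffusion of this Dirichlet form, that is, the labeled model of \cite{FS}, with initial distribution $m=\Pi$. For a probability measure $Q$ on $E$ let $M_n^Q=\int\mu^nQ(d\mu)$ and $M_n=M_n^\Pi$. Put
$$\chi_n(Q)=\int_{S^n}\Big(\frac{dM_n^Q}{dM_n}\Big)^2dM_n,$$
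with the value $\infty$ if the density does not exist. Define $I_d$, $\gamma_d$ and $\kappa$ by (\ref{def}). Inequality (\ref{tr}) remains valid for events in $\cG_n$.

\begin{thm}\label{lab}
Statements (i)--(iii) of Theorem \ref{main} hold under $\PP_\Pi$ for the labeled model and every nonempty Borel set $B\subset E$.
\end{thm}

\pf By Proposition \ref{abs} and (\ref{w2}), it suffices to prove $\|Q\|_\lambda^2\asymp\sum_ng_n\chi_n(Q)$ uniformly in $\lambda\ge1$.

{\it Step 1: an approximate resolvent equation.} For a symmetric function $f$ on $S^n$ put $\Lambda_nf(\mu)=\langle f,\mu^n\rangle$. If $f$ is a finite sum of tensor products of continuous functions, then $\Lambda_nf\in\mathcal F$, $\cE_1(\Lambda_nf,\Lambda_nf)\le(1+n^2)\int f^2dM_n$, and
\begin{equation}\label{lam}
\cE(\Lambda_nf,u)=\frac n2\E[f(Y_1,\dots,Y_n)\nabla u(\mu)(Y_n)],\qquad u\in D(\cE).
\end{equation}
By density, $\Lambda_nf\in D(\cE)$ and (\ref{lam}) holds for all symmetric $f\in L^2(M_n)$.

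Let $f=(f_n)_{n\ge1}$ be a square integrable $(\cG_n)$-martingale with each $f_n$ symmetric in $Y_1,\dots,Y_n$. Define
$$r(f)^2=\sum_ng_n\E f_n^2,\qquad v_N=\sum_{n\le N}g_n\Lambda_nf_n.$$
Fix $u\in D(\cE)$ and put $c_n=\E[f_nu_n]=(\Lambda_nf_n,u)$. For $n\ge2$, (\ref{lam}) and (\ref{id}) give
$$g_n\cE_\lambda(\Lambda_nf_n,u)=e_nc_n-e_{n-1}c_{n-1}+\frac{\alpha ng_n}2\E[(f_n-f_{n-1})b_n(u)].$$
For $n=1$ the left side differs from $e_1c_1$ by at most $g_1(\E f_1^2)^{1/2}\cE(u,u)^{1/2}$. By (\ref{w1}) and (\ref{w2}),
$$g_1^2\E f_1^2+\sum_{n\ge2}n^3g_n^2\E(f_n-f_{n-1})^2\le Cr(f)^2.$$
Summing over $n\le N$ and using Cauchy-Schwarz together with (\ref{sq}), we obtain
\begin{equation}\label{key}
\big|\cE_\lambda(v_N,u)-e_N\E[f_Nu_N]\big|\le Cr(f)\,\cE(u,u)^{1/2},
\end{equation}
where $C$ depends only on $\alpha$ and $\theta$.

{\it Step 2: functions.} For $w\in L^2(\Pi)$ take $f_n=w_n$, and write $r(w)$ for $r(f)$, which is finite. Take $u=G_\lambda w$ and let $N\to\infty$ in (\ref{key}). Since $\cE_\lambda(v_N,u)=(v_N,w)\to r(w)^2$, we get
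$$|r(w)^2-(w,G_\lambda w)|\le Cr(w)(w,G_\lambda w)^{1/2}.$$
This quadratic inequality bounds each of the two quantities by a multiple of the other:
\begin{equation}\label{comp}
r(w)^2\asymp(w,G_\lambda w).
\end{equation}

{\it Step 3: the lower bound for $\|Q\|_\lambda$.} Suppose $\|Q\|_\lambda<\infty$, and write $Q=\cE_\lambda(v,\cdot)$ on $\mathcal C$. Choose $w^{(j)}\in L^2(\Pi)$ with $G_\lambda w^{(j)}\to v$ in $D(\cE)$. By (\ref{comp}), $\limsup_jr(w^{(j)})^2\le C\|Q\|_\lambda^2$. If $f$ is a symmetric finite sum of tensor products of continuous functions, then
$$M_n^Q(f)^2=\lim_j(w^{(j)},\Lambda_nf)^2\le M_n(f^2)\liminf_j\E(w_n^{(j)})^2.$$
By symmetrization and uniform approximation, the inequality between the outer terms holds for all $f\in C(S^n)$. Hence $\chi_n(Q)\le\liminf_j\E(w_n^{(j)})^2$. Fatou's lemma gives $\sum_ng_n\chi_n(Q)\le C\|Q\|_\lambda^2$.

{\it Step 4: the upper bound.} Suppose $\sum_ng_n\chi_n(Q)<\infty$ and take $f_n=dM_n^Q/dM_n$, so that this sum equals $r(f)^2$. For $w\in L^2(\Pi)$, (\ref{comp}) gives
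$$|\cE_\lambda(v_N,G_\lambda w)|=\Big|\sum_{n\le N}g_n\E[f_nw_n]\Big|\le r(f)r(w)\le Cr(f)\,\cE_\lambda(G_\lambda w,G_\lambda w)^{1/2}.$$
The range of $G_\lambda$ is dense in $D(\cE)$, so $\cE_\lambda(v_N,v_N)\le Cr(f)^2$. By (\ref{key}),
$$e_N\Big|\int u_N\,dM_N^Q\Big|\le Cr(f)\,\cE_\lambda(u,u)^{1/2},\qquad u\in\mathcal C.$$

It remains to show that $\int u_NdM_N^Q\to Q(u)$. For every $\delta>0$ we have $M(K_N>\delta N)=o(1/N)$. This follows from (\ref{mart}) with a large positive $r$ if $\alpha>0$, and from (\ref{ch}) if $\alpha=0$. Since $I_0(Q)<\infty$, (\ref{tr}) shows that $K_N/N\to0$ in probability when the sample is drawn from a measure with law $Q$. For $\phi\in C(S)$, under the law (\ref{post}) the mean of $|\langle\phi,\mu\rangle-N^{-1}\sum_{i\le N}\phi(Y_i)|$ is at most $C\|\phi\|_\infty(K_N/N+N^{-1/2})$. By the law of large numbers, the law (\ref{post}) therefore converges weakly, in probability, to the point mass at the sampled measure. As $u$ is continuous on the compact space $E$, the required convergence follows.\eop

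We finish with two consequences that involve the types.

\begin{thm}\label{types}
(i) Let $B\subset E$ be a Borel set of measures whose supports have exactly $k$ points. For $\xi\in S^k$ let $B_\xi=\{x\in D_k:\sum_ix_i\delta_{\xi_i}\in B\}$. Then $B$ is hit if and only if
$$\nu_0^k\{\xi:\ C_{k-1-2d_k}(B_\xi)>0\}>0.$$

\noindent(ii) Let $\alpha>0$. Almost surely, for every $t>0$ the support of $X_t$ either has fewer than $(1-\theta)/\alpha$ points or is all of $S$.
\end{thm}

\pf (i) Let $Q_\xi$ be a kernel of finite measures on $D_k^\varepsilon$, and suppose that $Q$ is the image of $\nu_0^k(d\xi)Q_\xi(dx)$ under $(\xi,x)\mapsto\sum_ix_i\delta_{\xi_i}$. For a map $c$ as in the proof of Theorem \ref{face}, put $m_c(\xi)=\int\prod_{i\le n}x_{c(i)}Q_\xi(dx)$. At a sample $(y_i)$ with partition $\pi$, the density $dM_n^Q/dM_n$ equals
$$\frac1{M(\pi)}\sum_{c:\,\pi(c)=\pi}\E_{\nu_0^k}[m_c\mid\xi_{c(i)}=y_i,\ i\le n].$$
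There are at most $k!$ terms, and no averaging takes place when $c$ is onto. Hence
$$\int\sum_{c\ {\rm onto}}\frac{m_c^2}{M(\pi(c))}\,d\nu_0^k\le\chi_n(Q)\le k!\int\sum_c\frac{m_c^2}{M(\pi(c))}\,d\nu_0^k.$$
The sum over all $c$ corresponds to the term of (\ref{ker}) in which $\tau$ is the identity. For large $n$, our lower bound for that term used only maps that are onto. So $I_0(Q)<\infty$ if and only if the Riesz energy of $Q_\xi$ of order $k-1-2d_k$ is $\nu_0^k$-integrable.

If $B$ is hit, it carries a $Q$ with $I_0(Q)<\infty$. After conditioning we may assume that all masses are at least $\varepsilon$. List the atoms $\xi_1,\dots,\xi_k$ by decreasing mass, breaking ties measurably. A sample of size $k$ equals $\xi$ with conditional probability at least $\varepsilon^k$, and $M_k^Q\ll M_k$. So the law of $\xi$ is absolutely continuous with respect to $\nu_0^k$. Thus $Q$ has the above form with $Q_\xi$ carried by $B_\xi$, and the condition is necessary.

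Conversely, suppose that the condition holds. Consider the Borel set of pairs $(\xi,\rho)$, where $\rho$ is a probability measure carried by $B_\xi\cap D_k^\varepsilon$ with energy at most $1/\varepsilon$. For small $\varepsilon$ its projection to $S^k$ has positive measure. The Jankov-von Neumann selection theorem provides a kernel $Q_\xi$ on this projection. We extend it by zero and normalize.

(ii) By (i), measures with exactly $k\ge(1-\theta)/\alpha$ support points form a polar set. Let $Q$ be carried by measures of infinite support, with $I_0(Q)<\infty$. Then (\ref{many}) holds, with the same proof. Let $U$ belong to a countable base of nonempty open sets. For the stationary sample,
$$\PP(J_n\ge n^{\alpha/2},\ Y_1,\dots,Y_n\notin U)\le(1-\nu_0(U))^{n^{\alpha/2}-\theta/\alpha}$$
for large $n$. By (\ref{tr}) and (\ref{many}), a sample from a measure with law $Q$ enters $U$ almost surely. So $\mu(U)>0$ for $Q$-a.e. $\mu$.\eop

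\begin{rem}
Compactness of $S$ is only a convenience. A Polish type space can be embedded as a Borel subset of a compact metric space. By Step 1 this does not change the closed form, and the measures charging the complement form a polar set because $\chi_1=\infty$ there. The assumption that $\nu_0$ is diffuse is used in (\ref{post}), and we have not treated base measures with atoms.
\end{rem}

\end{document}
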